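\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\title{The largest Galois orbits of Beauville surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We show that the greatest number of mutually non-isomorphic fundamental groups in a Galois orbit of Beauville surfaces with $\chi\le x$ has order of magnitude exactly $x^2$. The upper bound applies to any set of Beauville surfaces sharing an algebraic fundamental group. The lower bound is attained by explicit surfaces of a single bitype, with soluble Beauville groups of order $71^2p^{15}$.
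\end{abstract}

\section{Introduction}

A smooth projective surface $S$ over $\Qbar$ and its conjugates $S^\sigma$, for $\sigma\in\Gal\Qbar/\Q$, have the same holomorphic Euler characteristic $\chi$, and their fundamental groups have the same profinite completion. Serre~\cite{Ser} discovered that the fundamental groups themselves may differ. One can therefore ask how many different groups a Galois orbit can contain, in terms of $\chi$. We answer this, up to a constant factor, for Beauville surfaces $S=(C_1\times C_2)/G$. These are always taken to be of unmixed type (see \S2).

Gonz\'alez-Diez and Torres-Teigell~\cite{GT} showed that the number is unbounded, using $G=PSL_2(p)$. With Jones~\cite{GJT} they then found orbits of known length, using $G=PGL_2(p)$: for each prime $p\equiv19$ mod~$(24)$ they obtained $\varphi(m)/4$ conjugate surfaces with mutually non-isomorphic fundamental groups, where $m=(p^2-1)/2$. Here $\chi$ has order $p^3$, so these orbits have length $O(\chi^{2/3})$. Their bitypes vary with $p$, and~\cite[\S7]{GJT} asks what can be done with a fixed bitype.

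Later work has shown how rich the Galois action is. Bauer, Catanese and Grunewald~\cite{BCG} proved that it is faithful on the components of the moduli space of surfaces of general type. Gonz\'alez-Diez and Jaikin-Zapirain~\cite{GJ} proved that each $\sigma$, apart from the identity and complex conjugation, changes the fundamental group of some Beauville surface. In dimension~$1$, Buonerba~\cite{Buo} and Girondo~\cite{Gir} have realised every number field as the field of moduli of a quasiplatonic curve. These existence theorems do not control the numerical invariants of the varieties which they provide. In the opposite direction, Girondo~\cite[Proposition~9]{Gir} has shown that a quasiplatonic curve of genus $g$ has at most $14(g-1)$ conjugates. For Beauville surfaces we know of no earlier lower bound with exponent greater than $2/3$.

Let us call a prime $p$ {\sl admissible\/} if $p\equiv1$ mod~$(71)$ and $p-1$ is coprime to
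\[D=7^2\cdot31\cdot127\cdot79241\cdot122921.\]
There are infinitely many such primes, the least being $569$. Our main result is the following:

\begin{theorem}\label{thm:orbit}
For each admissible prime $p$ there is an orbit $\Omega$ of $\Gal\Qbar/\Q$ consisting of Beauville surfaces of bitype $(71,71,71;71,71,71)$, with $\chi=34^2p^{15}$, such that
\[|\Omega|=\frac{14}{71^2}\,p^{d}(p-1)^{30-d}\]
for some integer $d$ with $0\le d\le20$. This orbit consists of $|\Omega|/2$ complex conjugate pairs, and surfaces in different pairs have non-isomorphic fundamental groups.
\end{theorem}

Complex conjugate surfaces are always homeomorphic, so the only coincidences among these fundamental groups are the unavoidable ones. Whatever the value of $d$, the number of groups is asymptotic to $7\chi^2/(71^2\cdot34^4)$ as $p\to\infty$. This rate of growth is the best possible:

\begin{theorem}\label{thm:sharp}
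Let $N(x)$ be the greatest number of mutually non-isomorphic fundamental groups in a Galois orbit of Beauville surfaces with $\chi\le x$. Let $\widehat N(x)$ be the greatest number of mutually non-isomorphic Beauville surfaces with $\chi\le x$ whose fundamental groups have isomorphic profinite completions. Then for all sufficiently large $x$ we have
\[10^{-9}x^2\le N(x)\le\widehat N(x)\le84^4x^2.\]
\end{theorem}

The construction also gives quasiplatonic curves of arbitrarily large genus $g$ with more than $g/400$ conjugates (Corollary~\ref{cor:curves}), so Girondo's bound has the correct order of magnitude.

The orbits in~\cite{GT,GJT} are detected by the action of the Galois group on the conjugacy classes of $G$. We use instead its action on the many triples lying in given classes. Our group $G$ is an extension of a $p$-group $U$ by a fixed abelian Beauville group, whose Beauville structure lifts to $G$ in about $|U|^2$ inequivalent ways. We must prevent automorphisms of $G$ from identifying many of these lifts, and so we take $U$ to come from a nilpotent Lie algebra with very few diagonal automorphisms, in the spirit of Dixmier and Lister~\cite{DL}. We must also show that most of the lifts are Galois conjugate. This reduces to the independence of thirty characters arising from a Jacobian with complex multiplication, which we prove by the method of Kubota~\cite{Kub} and Ribet~\cite{Rib}.

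After recalling some facts about Beauville surfaces in \S2, we prove the upper bound in \S3. The group, its triples and the resulting surfaces are described in \S4, \S5 and \S6. The characters are studied in \S7. In \S8 we prove the two theorems, and add some consequences and open problems.

\section{Beauville surfaces and their fundamental groups}

A {\sl Beauville surface\/} is a quotient $S=(C_1\times C_2)/G$, where each $C_i$ is a curve of genus $g_i\ge2$, the finite group $G$ acts faithfully on each $C_i$ and freely on the product, and each $C_i\to C_i/G\cong\mathbb P^1$ is branched over $0,1$ and $\infty$. If $(l_i,m_i,n_i)$ are the branching orders, then $S$ has {\sl bitype\/} $(l_1,m_1,n_1;l_2,m_2,n_2)$.

Let $\Delta_i$ be the triangle group of type $(l_i,m_i,n_i)$, acting on the hyperbolic plane $\HH$, with canonical generators satisfying $\gamma_0\gamma_1\gamma_\infty=1$. Then $C_i=\HH/M_i$, where $M_i$ is the torsion-free kernel of an epimorphism $\rho_i:\Delta_i\to G$. The images $(a_i,b_i,c_i)$ of the canonical generators form a generating triple for $G$. Freeness of the action means that no non-identity power of a member of one triple is conjugate to a power of a member of the other. We write $S=S(\rho_1,\rho_2)$. Then $S=(\HH\times\HH)/\Gamma$, where
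\begin{equation}\label{eq:pi}
\pi_1S\cong\Gamma=\{(\gamma,\gamma')\in\Delta_1\times\Delta_2\mid\rho_1(\gamma)=\rho_2(\gamma')\}.
\end{equation}
The isomorphism class of $S$ is unchanged if we conjugate $\rho_1$ and $\rho_2$ independently by elements of $G$, or compose both with the same automorphism of $G$. Since $\mu_i:=1-l_i^{-1}-m_i^{-1}-n_i^{-1}\ge1/42$, the Riemann--Hurwitz formula gives
\begin{equation}\label{eq:chi}
\chi(S)=\frac{(g_1-1)(g_2-1)}{|G|}=\frac{\mu_1\mu_2|G|}{4}\ge\frac{|G|}{84^2}.
\end{equation}

We need Catanese's rigidity theorem~\cite{Cat} in the following form (see also~\cite{GT}).

\begin{proposition}\label{prop:rigid}
Suppose that $S=S(\rho_1,\rho_2)$ and $S'=S(\rho_1',\rho_2')$ have isomorphic fundamental groups. Then, after interchanging the factors of $S'$ if necessary, there are isomorphisms $\alpha:G\to G'$ and $\beta_i:\Delta_i\to\Delta_i'$ with $\rho_i'\beta_i=\alpha\rho_i$. Each $\beta_i$ is induced by an isometry of $\HH$, of orientation $e_i=\pm1$, and it sends the canonical generators of $\Delta_i$, in some order, to conjugates of the $e_i$-th powers of those of $\Delta_i'$.

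If $e_1=e_2=1$ then $S'\cong S$, and if $e_1=e_2=-1$ then $S'\cong\overline S$. Conversely, if $S'\cong S$ then one can take $e_1=e_2=1$.
\end{proposition}

\noindent{\sl Proof.} Non-identity elements of Fuchsian groups have cyclic centralisers, so the elements of $\Gamma$ with non-abelian centralisers are those of $M_1\cup M_2$. An isomorphism $\Gamma\to\Gamma'$ therefore sends $M_1$ and $M_2$ to $M_1'$ and $M_2'$ in some order. It induces the required maps on $\Delta_1=\Gamma/M_2$, $\Delta_2=\Gamma/M_1$ and $G=\Gamma/M_1M_2$. Isomorphisms between triangle groups are induced by isometries, and if $e_1=e_2$ the product of the two isometries induces a holomorphic or antiholomorphic bijection $S\to S'$. Conversely, an isomorphism $S\to S'$ lifts to an element of $\Aut(\HH\times\HH)=PSL_2(\mathbb R)\wr(\Z/2\Z)$. \hfill$\square$

\medskip

To describe the Galois action, let $\Pi$ be the algebraic fundamental group of $\mathbb P^1_{\Qbar}\setminus\{0,1,\infty\}$, based at $1/2$. It is the free profinite group on $\gamma_0$ and $\gamma_1$, and we may regard each $\rho_i$ as a continuous epimorphism $\Pi\to G$. Since the base point is rational, $\Gal\Qbar/\Q$ acts on $\Pi$ by automorphisms. The induced action on the abelianisation of $\Pi$ is multiplication by the cyclotomic character, and
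\begin{equation}\label{eq:gal}
S(\rho_1,\rho_2)^\sigma\cong S(\rho_1\circ\sigma^{-1},\rho_2\circ\sigma^{-1}).
\end{equation}

\section{The upper bound}

We begin with a count of the kind used by Girondo in~\cite[Proposition~9]{Gir}.

\begin{lemma}\label{lem:count}
Let $G\ne1$ be a finite group generated by elements $a$ and $b$ of orders $l$ and $m$, and let $q={\rm lcm}(l,m)$. Consider the generating pairs $(a',b')$ such that, for some $k$ coprime to $q$, $a'$ is conjugate to $a^k$ and $b'$ to $b^k$. These pairs form fewer than $|G|$ orbits under conjugation by $G$.
\end{lemma}

\noindent{\sl Proof.} The centralisers $A$ and $B$ of $a$ and $b$ intersect in the centre $Z(G)$. The integer $|A||B|/|Z(G)|$ is therefore divisible by both $|A|$ and $|B|$, and hence by $q$. There are at most $\varphi(q)|G|^2/(|A||B|)$ pairs, and each orbit has length $|G|/|Z(G)|$, so there are at most $|G|\varphi(q)/q$ orbits. \hfill$\square$

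\medskip

We will use two known properties of the profinite completion $\widehat\Delta$ of a cocompact Fuchsian triangle group $\Delta$:
\begin{description}
\item[\rm(a)] each non-trivial, topologically finitely generated, closed normal subgroup of $\widehat\Delta$ is open~\cite[Proposition~2.3]{Moc};
\item[\rm(b)] the inclusion $\Delta\to\widehat\Delta$ induces a bijection between the conjugacy classes of maximal finite subgroups~\cite[Theorem~5.1]{BCR}. Thus $\widehat\Delta$ has three such classes, represented by $\langle\gamma_0\rangle$, $\langle\gamma_1\rangle$ and $\langle\gamma_\infty\rangle$.
\end{description}
The first step in the next proof is an instance of a general theorem on K\"ahler groups, due to Hughes, Llosa Isenrich, Py, Stover and Vidussi~\cite{HLPSV}.

\begin{proposition}\label{prop:upper}
If $S$ is a Beauville surface with group $G$, then up to isomorphism there are fewer than $|G|^2\le84^4\chi(S)^2$ Beauville surfaces $S'$ with $\widehat{\pi_1S'}\cong\widehat{\pi_1S}$.
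\end{proposition}

\noindent{\sl Proof.} The group $\widehat\Gamma$ is the open subgroup of $\widehat\Delta_1\times\widehat\Delta_2$ defined as in~(\ref{eq:pi}). Given an isomorphism $\widehat{\Gamma'}\to\widehat\Gamma$, the images of $\widehat{M_1'}$ and $\widehat{M_2'}$ in $\widehat\Delta_1$ are commuting, topologically finitely generated, closed normal subgroups. Since $\widehat\Delta_1$ has no abelian open subgroup, (a) shows that one of them is trivial. Thus one of the groups $\widehat{M_j'}$ is mapped into $\widehat M_2$. Similarly one of them, necessarily the other, is mapped into $\widehat M_1$. The same argument applies to the inverse isomorphism, so after renumbering, $\widehat{M_i'}$ is mapped onto $\widehat M_i$ for each $i$. Passing to quotients, we obtain isomorphisms $\alpha:G'\to G$ and $\beta_i:\widehat{\Delta_i'}\to\widehat\Delta_i$ with $\alpha\rho_i'=\rho_i\beta_i$.

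Fix $i$. By (b), after relabelling the branch points of $C_i'\to\mathbb P^1$ we may assume that $\beta_i$ sends the canonical generators of $\Delta_i'$ to conjugates of $\gamma_0^{k_0}$, $\gamma_1^{k_1}$ and $\gamma_\infty^{k_\infty}$, where the exponents are units modulo $l_i$, $m_i$ and $n_i$. The product of these three elements is $1$, and the abelianisation of $\widehat\Delta_i$ is
\[(\Z/l_i\Z\oplus\Z/m_i\Z\oplus\Z/n_i\Z)/\langle(1,1,1)\rangle.\]
Hence $k_0$, $k_1$ and $k_\infty$ are the residues of a single integer $k$. By Lemma~\ref{lem:count} there are fewer than $|G|$ possibilities for $\alpha\rho_i'$, up to conjugation in $G$. Since $S'\cong S(\alpha\rho_1',\alpha\rho_2')$, the result follows from~(\ref{eq:chi}). \hfill$\square$

\section{Properties of the group $G$}

For the rest of the paper $p$ is an admissible prime, so that $p\ge569$, and $\eta$ is an element of order $71$ in $\F_p^*$. Let $L$ be the vector space over $\F_p$ with basis $x_j,y_j,z_j$ $(j\in\Z/5\Z)$. Define an alternating product on $L$ by
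\begin{equation}\label{eq:lie}
[x_j,x_{j+1}]=y_j,\qquad[x_j,y_j]=z_j,\qquad[x_{j+2},x_{j+4}]=z_j,
\end{equation}
all other unordered pairs of basis vectors having product $0$. If $u,v,w$ are basis vectors with $[u,[v,w]]\ne0$, then $u=x_j$ and $\{v,w\}=\{x_j,x_{j+1}\}$ for some $j$. Thus for three distinct basis vectors every term of the Jacobi identity vanishes, and $L$ is a Lie algebra. It is nilpotent of class $3$, and $[L,L]$ is spanned by the $y_j$ and $z_j$.

The element $r=57$ has order $5$ in $\F_{71}^*$, and satisfies $2+r=r^2+r^4$. We give $x_j$, $y_j$ and $z_j$ the {\sl weights\/} $r^j$, $(1+r)r^j$ and $(2+r)r^j$ in $\F_{71}$:
\[\begin{array}{c|rrrrr}
j&0&1&2&3&4\\ \hline
x_j&1&57&54&25&5\\
y_j&58&40&8&30&6\\
z_j&59&26&62&55&11
\end{array}\]
Weights add in each of the relations~(\ref{eq:lie}). There is therefore an automorphism $\theta$ of $L$, of order $71$, which multiplies the basis vector of weight $w$ by $\eta^w$. Let $\Sigma$ be the set of weights.

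\begin{lemma}\label{lem:weights}
The set $\Sigma\cup4\Sigma$ consists of thirty non-zero elements of $\F_{71}$, no two of which have sum $0$.
\end{lemma}

\noindent{\sl Proof.} Up to sign, the elements of $\Sigma$ and of $4\Sigma$ are respectively
\begin{gather*}
1,5,6,8,9,11,12,13,14,16,17,25,26,30,31,\\
3,4,7,15,18,19,20,22,23,24,27,29,32,33,35.
\end{gather*}
These are distinct integers between $1$ and $35$. \hfill$\square$

\begin{lemma}\label{lem:diag}
The only automorphisms of $L$ commuting with $\theta$ are the powers of $\theta$.
\end{lemma}

\noindent{\sl Proof.} The weights are distinct, so such an automorphism is diagonal. It is determined by the scalars $\lambda_j$ by which it multiplies the generators $x_j$, and the two expressions for $z_j$ in~(\ref{eq:lie}) give
\[\lambda_j^2\lambda_{j+1}=\lambda_{j+2}\lambda_{j+4}\qquad(j\in\Z/5\Z).\]
The matrix of exponents of these relations is a circulant, with determinant $\prod_{\xi^5=1}P(\xi)$, where $P(\xi)=2+\xi-\xi^2-\xi^4$. We have $P(1)=1$, and $|P(\xi)|^2=9+\xi+\xi^{-1}$ for $\xi\ne1$. The two values of $\xi+\xi^{-1}$ have sum and product $-1$, so the determinant is $81-9-1=71$. The solutions $(\lambda_j)$ thus correspond to homomorphisms from a group of order $71$ to $\F_p^*$, and the powers of $\theta$ account for all of them. \hfill$\square$

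\medskip

Since $p>3$, the formula
\[uv=u+v+\tfrac12[u,v]+\tfrac1{12}\bigl([u,[u,v]]+[v,[v,u]]\bigr)\]
makes $L$ into a group $U$ of order $p^{15}$. By the Lazard correspondence~\cite[Ch.~10]{Khu}, $U$ and $L$ have the same automorphisms, the normal subgroups of $U$ are the ideals of $L$, and the commutator subgroup $U'$ is $[L,L]$. We define
\[H=U\rtimes\langle\theta\rangle,\qquad G=H\times\langle\tau\rangle,\]
where $\tau$ has order $71$. Thus $G=U\rtimes W$ with $W=\langle\theta,\tau\rangle$, and $Z(G)=\langle\tau\rangle$. We identify $W\cong G/U$ with $\F_{71}^2$ by writing $(s,t)$ for $\theta^s\tau^t$.

\begin{lemma}\label{lem:aut}
The automorphisms of $G$ have the following properties:
\begin{enumerate}
\item each induces a linear map of $W$ which multiplies first coordinates by some $\kappa\in\langle r\rangle$;
\item there is one which induces scalar multiplication by $r$ on $W$;
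\item those which induce the identity on $W$ are inner.
\end{enumerate}
\end{lemma}

\noindent{\sl Proof.} (1) The subgroups $U$ and $\langle\tau\rangle$ are characteristic, so first coordinates are multiplied by some $\kappa\in\F_{71}^*$. The five characters $(s,t)\mapsto\eta^{sr^j}$ of $W$ on $U/U'$ must be permuted, so $\kappa\in\langle r\rangle$.

(2) The substitution $j\mapsto j-1$ defines an automorphism $\pi$ of $L$, with $\pi\theta\pi^{-1}=\theta^r$. We can take $u\theta^s\tau^t\mapsto\pi(u)\theta^{rs}\tau^{rt}$.

(3) Since $W$ is a Sylow $71$-subgroup, after composing with an inner automorphism we may assume that it is preserved, and hence fixed pointwise. The restriction to $U$ then commutes with $\theta$, so by Lemma~\ref{lem:diag} the automorphism is conjugation by a power of $\theta$. \hfill$\square$

\medskip

List the basis of $L$ in the order $x_0,\dots,x_4,y_0,\dots,y_4,z_0,\dots,z_4$, and let $U_j$ be spanned by all but the first $j$ of these vectors. Then
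\[U=U_0>U_1>\dots>U_{15}=1\]
is a central series of $U$ consisting of normal subgroups of $G$. An element $h\in W\setminus\langle\tau\rangle$ fixes no non-identity element of $U/U_j$, since the weights are non-zero. The map $u\mapsto uhu^{-1}$ is therefore injective on $U/U_j$, and by counting we have:

\begin{lemma}\label{lem:regular}
If $h\in W\setminus\langle\tau\rangle$ then $U/U_j$ acts regularly by conjugation on the coset $(U/U_j)h$. In particular, every element of $Uh$ has order $71$. \hfill$\square$
\end{lemma}

\section{The triples}

For each $k\in\F_{71}^*$ consider the two triples
\begin{equation}\label{eq:triples}
k\cdot\bigl((1,0),(1,2),(-2,-2)\bigr),\qquad4k\cdot\bigl((1,3),(1,5),(-2,-8)\bigr)
\end{equation}
in $W$. Each has sum $0$ and generates $W$, so they define epimorphisms $\bar\rho_{1,k}$ and $\bar\rho_{2,k}$ from $\Pi$ to $W$. Let $T_{i,k}$ be the set of continuous homomorphisms $\Pi\to G$ lifting $\bar\rho_{i,k}$, taken modulo conjugation by $U$, and let $T_{i,k}^*$ consist of the classes of epimorphisms. By Lemma~\ref{lem:regular}, every lift gives a triple of type $(71,71,71)$ in $G$.

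More generally, let $T_{i,k}^{(j)}$ be the set of lifts to $G/U_j$, again modulo conjugation by $U$.

\begin{lemma}\label{lem:lifts}
We have $|T_{i,k}^{(j)}|=p^j$ and $|T_{i,k}^*|=(p-1)^5p^{10}$.
\end{lemma}

\noindent{\sl Proof.} Let $A,B\in W$ be the images of $\gamma_0,\gamma_1$ under $\bar\rho_{i,k}$. By Lemma~\ref{lem:regular}, each class contains a unique lift $\rho$ with $\rho(\gamma_0)=A$. Then $\rho(\gamma_1)=uB$, where $u\in U/U_j$ is arbitrary because $\Pi$ is free. This proves the first assertion.

For the second, let $j=15$. We claim that $\rho$ is onto if and only if all five $x$-coordinates of $u$ are non-zero. The vanishing of one of these coordinates defines a subgroup $N$ of index $p$ in $U$, normal in $G$, and if $u\in N$ then $\rho(\Pi)\le NW<G$. If none of them vanishes at $u$, then none vanishes at the commutator $AuA^{-1}u^{-1}$ of $A$ and $uB$. The image of $\rho(\Pi)\cap U$ in $U/U'$ is a $W$-submodule containing this element. Since $U/U'$ is a sum of five non-isomorphic one-dimensional modules, that image is $U/U'$. As $U$ is a $p$-group it follows that $\rho(\Pi)\ge U$, and so $\rho(\Pi)=G$. \hfill$\square$

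\section{The Beauville surfaces}

The six elements in~(\ref{eq:triples}) span distinct lines in $W$, of slopes $0,2,1,3,5,4$. Their lifts have order $71$, and conjugate elements of $G$ have the same image in $W$, so any two lifted triples satisfy the freeness condition of \S2. Each element of $T_{1,k}^*\times T_{2,k}^*$ therefore defines a Beauville surface of bitype $(71,71,71;71,71,71)$. By~(\ref{eq:chi}) it has
\[\chi=\frac14\Bigl(\frac{68}{71}\Bigr)^2\cdot71^2p^{15}=34^2p^{15}.\]
Let $\Su_k$ be the set of isomorphism classes of these surfaces. If $\sigma\in\Gal\Qbar/\Q$ raises the $71$st roots of unity to the power $n$, then~(\ref{eq:gal}) gives
\begin{equation}\label{eq:level}
\Su_k^{\,\sigma}=\Su_{k/n}.
\end{equation}

The group $\Theta=\langle\theta\rangle\times\langle\theta\rangle$ acts by conjugation on $T_{1,k}\times T_{2,k}$. It acts freely on $T_{1,k}^*\times T_{2,k}^*$, since only the elements of $Z(G)=\langle\tau\rangle$ centralise a generating triple.

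\begin{proposition}\label{prop:surfaces}
The sets $\Su_k$ have the following properties:
\begin{enumerate}
\item surfaces $S\in\Su_k$ and $S'\in\Su_{k'}$ have isomorphic fundamental groups if and only if $S'\cong S$ or $S'\cong\overline S$;
\item $\Su_k=\Su_{k'}$ if $k'/k\in\langle r\rangle$, and otherwise these sets are disjoint;
\item two elements of $T_{1,k}^*\times T_{2,k}^*$ define the same element of $\Su_k$ if and only if they lie in the same orbit of $\Theta$;
\item no surface in $\Su_k$ is isomorphic to its complex conjugate.
\end{enumerate}
\end{proposition}

\noindent{\sl Proof.} (1) Only necessity needs proof. Take $\alpha$, $\beta_i$ and $e_i$ as in Proposition~\ref{prop:rigid}, let $\bar\alpha$ be the map induced by $\alpha$ on $W$, and let $\kappa$ be as in Lemma~\ref{lem:aut}(1). Then $\bar\alpha$ sends the $i$-th triple~(\ref{eq:triples}) for $k$ to $e_i$ times a rearrangement of one of the triples for $k'$. The first coordinates of each triple have the form $(s,s,-2s)$, and we compare the repeated entries. If the factors were interchanged we would have $\kappa k=\pm4k'$ and $4\kappa k=\pm k'$, giving $16\equiv\pm1$ mod~$(71)$, which is false. They are therefore not interchanged, and
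\begin{equation}\label{eq:kappa}
\kappa k=e_1k',\qquad4\kappa k=4e_2k'.
\end{equation}
Thus $e_1=e_2$, so $S'\cong S$ or $\overline S$.

(2) The first assertion follows from Lemma~\ref{lem:aut}(2). If $S\cong S'$ we can take $e_1=e_2=1$, and then~(\ref{eq:kappa}) gives $k'/k=\kappa\in\langle r\rangle$.

(3) Elements in the same orbit give isomorphic surfaces by \S2. Conversely, if $S\cong S'$ and $k=k'$ then we can take $e_1=e_2=\kappa=1$. The third member of each triple~(\ref{eq:triples}) is singled out by its first coordinate, so it is fixed by $\bar\alpha$. These two elements span $W$. Hence $\bar\alpha$ is the identity, and $\alpha$ is inner by Lemma~\ref{lem:aut}(3). The members of each triple are distinct, so the rearrangements are trivial. The isometry inducing $\beta_i$ therefore induces a M\"obius transformation of $\HH/\Delta_i=\mathbb P^1$ fixing $0$, $1$ and $\infty$, so it lies in $\Delta_i$ and $\beta_i$ is inner. Thus $\rho_i'$ is conjugate to $\rho_i$ in $G$ for each $i$. Since $G=U\langle\theta\rangle Z(G)$, the two pairs lie in one orbit of $\Theta$.

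(4) By~(\ref{eq:level}) the complex conjugate lies in $\Su_{-k}$, and $-1\notin\langle r\rangle$. \hfill$\square$

\section{The Galois characters}

Let $F$ be the $71$st cyclotomic field, and put $\G=\Gal\Qbar/F$. Define $\nu:\Pi\to\F_{71}$ by $\nu(\gamma_0)=\nu(\gamma_1)=1$. For $w\in\F_{71}^*$ let $V_w$ denote $\F_p$, with $\gamma\in\Pi$ acting as multiplication by $\eta^{w\nu(\gamma)}$. There are $p^2$ continuous cocycles $\Pi\to V_w$, of which $p$ are coboundaries, so $H^1(\Pi,V_w)$ has dimension $1$. Since $\G$ fixes $\nu$, it acts on this space by $\xi\mapsto\xi\circ\sigma^{-1}$. This defines a character
\[\psi_w:\G\to\F_p^*.\]

Define $f:\F_{71}^*\to\{0,1\}$ by $f(t)=1$ for $t=1,\dots,35$, and $f(t)=0$ otherwise. Note that $f(t)+f(-t)=1$. The next lemma is a standard calculation in the theory of complex multiplication.

\begin{lemma}\label{lem:inertia}
For each $t\in\F_{71}^*$ there are a subgroup $I_t\le\G$ and an epimorphism $\varepsilon:I_t\to\F_p^*$ such that $\psi_w=\varepsilon^{-f(tw)}$ on $I_t$ for all $w\in\F_{71}^*$.
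\end{lemma}

\noindent{\sl Proof.} The kernel $\Pi_0$ of $\nu$ corresponds to the cyclic covering of the $x$-line by the curve
\[X:\ y^{71}=4x(1-x),\qquad\hbox{or}\qquad v^2=1-y^{71}\quad(v=2x-1),\]
of genus $35$. Conjugation by $\gamma_0$ acts on its homology as the automorphism $\delta:(x,y)\mapsto(x,\zeta y)$, for some primitive $71$st root of unity $\zeta$. Let $J$ be the Jacobian of $X$. The point $(1/2,1)$ above the base point is rational, so the natural epimorphism $\Pi_0\to H_1(X,\F_p)=J[p]$ is Galois equivariant.

Since $X/\langle\delta\rangle$ has genus $0$, the automorphism $\delta$ makes $H_1(X,\Z)$ a torsion-free $\Z[\zeta]$-module, of rank $1$. As $p$ splits completely in $F$, the space $J[p]$ is the direct sum of seventy lines $J_w$ $(w\in\F_{71}^*)$, on which $\delta$ acts as $\eta^w$. Each line is invariant under $\G$.

The index of $\Pi_0$ in $\Pi$ is coprime to $p$, so restriction identifies $H^1(\Pi,V_w)$ with the space of $\Pi$-equivariant homomorphisms $\Pi_0\to V_w$. Such a homomorphism sends $\gamma_0^{71}$ to a vector fixed by $\gamma_0$, and hence to $0$. The same holds for $\gamma_1^{71}$ and $\gamma_\infty^{71}$. It therefore kills the loops around the punctures, and factors through $J[p]$. Thus
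\[H^1(\Pi,V_w)\cong\Hom(J_w,\F_p)\]
as $\G$-modules, so $\G$ acts on $J_w$ by $\psi_w^{-1}$.

Let $\mathfrak p$ be the prime of $F$ above $p$ at which $\zeta^t$ reduces to $\eta$. Let $I_t$ be an inertia group at $\mathfrak p$, and let $\varepsilon$ be the character giving its action on the $p$-th roots of unity. This is onto, since $F_{\mathfrak p}=\Q_p$. The curve $X$ has good reduction at $\mathfrak p$, and the action of $\Z[\zeta]\otimes\Z_p\cong\Z_p^{70}$ splits the $p$-divisible group of $J$ over $\Z_p$ into seventy factors of height $1$, one for each $J_w$. The dimensions of a $p$-divisible group and its dual add up to the height~\cite[\S2.3]{Tat}. Hence each factor either has dimension $0$ and is \'etale, so that $I_t$ acts trivially on $J_w$, or has dimension $1$ and \'etale dual, so that $I_t$ acts on $J_w$ by $\varepsilon$.

The second case occurs exactly when $\eta^w$ is an eigenvalue of $\delta$ on the tangent space of $J$ modulo $\mathfrak p$. The differentials $y^{j-1}dy/v$ $(1\le j\le35)$ form a basis of the cotangent space, so these eigenvalues are the reductions of $\zeta,\zeta^2,\dots,\zeta^{35}$. Since $\eta^w$ is the reduction of $\zeta^{tw}$, the condition is that $f(tw)=1$. \hfill$\square$

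\medskip

By Lemma~\ref{lem:weights} we can choose a set $R$ of representatives for $\F_{71}^*/\{\pm1\}$ containing $\Sigma\cup4\Sigma$.

\begin{lemma}\label{lem:index}
The vectors $v_t=(f(tw))_{w\in R}$, for $t\in\F_{71}^*$, generate a subgroup of $\Z^R$ of finite index dividing $D$.
\end{lemma}

\noindent{\sl Proof.} The function $2f-1$ is odd. The $35\times35$ matrix $E=(2f(tw)-1)_{w,t\in R}$ represents the operator on odd functions $\phi:\F_{71}^*\to\mathbb C$ given by
\[(E\phi)(w)=\sum_{t\in R}(2f(tw)-1)\phi(t).\]
This sends each odd Dirichlet character $\omega$ to $s_\omega\overline\omega$, where $s_\omega=\sum_{t=1}^{35}\omega(t)$. These characters form a basis, so $|\det E|=\prod_\omega|s_\omega|$. In terms of fractional parts we have $f(t)=1-2\{t/71\}+\{2t/71\}$, and hence
\[s_\omega=(\overline\omega(2)-2)B_{1,\omega},\qquad\hbox{where}\quad B_{1,\omega}=\frac1{71}\sum_{t=1}^{70}t\,\omega(t).\]

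Now $2$ has order $35$ in $\F_{71}^*$, so $\omega(2)$ runs once through the $35$th roots of unity, and
\[\prod_\omega(2-\overline\omega(2))=2^{35}-1=31\cdot71\cdot127\cdot122921.\]
The class number formula~\cite[Theorem~4.17]{Was} states that the relative class number of $F$ is $h^-=142\prod_\omega(-B_{1,\omega}/2)$. Its value is $h^-=3882809=7^2\cdot79241$ (see~\cite{New}). Therefore
\[|\det E|=2^{34}(2^{35}-1)h^-/71=2^{34}D.\]

Let $\mathbf 1$ be the column of $35$ ones, and put
\[M=\begin{pmatrix}(f(tw))_{w,t\in R}&\mathbf 1\\ \mathbf 1^{\rm T}&2\end{pmatrix}.\]
Doubling each of the first $35$ rows and subtracting the last row from it, we find that $2^{35}\det M=2\det E$. Thus the columns of $M$ generate a subgroup of index $D$ in $\Z^{36}$. On deleting the last coordinate they become the vectors $v_t$ $(t\in R)$ and $\mathbf 1=v_1+v_{-1}$, and the result follows. \hfill$\square$

\begin{corollary}\label{cor:onto}
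The homomorphism $(\psi_w)_{w\in\Sigma\cup4\Sigma}:\G\to(\F_p^*)^{30}$ is onto.
\end{corollary}

\noindent{\sl Proof.} Identify $\F_p^*$ with $\Z/(p-1)\Z$. By Lemma~\ref{lem:inertia}, the image of $(\psi_w)_{w\in R}$ contains the reduction of each $v_t$. Since $p-1$ is coprime to $D$, Lemma~\ref{lem:index} shows that these generate $(\Z/(p-1)\Z)^R$. \hfill$\square$

\section{The Galois orbits}

Since $U$ is non-abelian, the characters $\psi_w$ do not determine the Galois action on our triples. The next lemma shows that they are nevertheless enough to produce a long orbit.

\begin{lemma}\label{lem:tower}
Let a group $K$ act on sets $Y_0,\dots,Y_n$, with $|Y_0|=1$, and let $Y_j\to Y_{j-1}$ $(1\le j\le n)$ be equivariant surjections. Suppose that the additive group $\F_p$ acts regularly on each fibre of each of these maps, and that
\[\sigma(\xi+y)=\phi_j(\sigma)\xi+\sigma(y)\qquad(\sigma\in K,\ \xi\in\F_p,\ y\in Y_j)\]
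for characters $\phi_j:K\to\F_p^*$. If $(\phi_1,\dots,\phi_n):K\to(\F_p^*)^n$ is onto, then $K$ has an orbit on $Y_n$ of length $p^d(p-1)^{n-d}$, for some $d$ with $0\le d\le n$.
\end{lemma}

\noindent{\sl Proof.} We use induction on $n$, the case $n=0$ being trivial. The group induced by $K$ on $Y_1$ is a subgroup of $AGL_1(p)$ mapping onto $\F_p^*$, so it has order $p-1$ or $p(p-1)$.

In the first case it fixes one point and permutes the others regularly. We choose one of the others as $y$, so that its stabiliser $K_y$ is $\ker\phi_1$. In the second case we choose any $y\in Y_1$. Then $K_y$ has index $p$ in $K$, so the index of its image in $(\F_p^*)^n$ divides both $p$ and $(p-1)^n$, and is therefore $1$.

In either case the orbit of $y$ has length $p-1$ or $p$, and $(\phi_2,\dots,\phi_n)$ maps $K_y$ onto $(\F_p^*)^{n-1}$. We apply the induction hypothesis to the action of $K_y$ on the inverse images of $y$ in $Y_1,\dots,Y_n$. If $z\in Y_n$ lies above $y$ then $|Kz|=|Ky|\,|K_yz|$, and this gives the result. \hfill$\square$

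\medskip

\noindent{\sl Proof of Theorem~\ref{thm:orbit}.} Take $k=1$, and omit it from the notation of \S5. The group $\G$ fixes $\bar\rho_1$ and $\bar\rho_2$, so it acts on each $T_i^{(j)}$ by $\rho\mapsto\rho\circ\sigma^{-1}$. The maps $T_i^{(j)}\to T_i^{(j-1)}$ are equivariant, and they are onto because $\Pi$ is free.

Let $w$ be the weight of the $j$-th basis vector of $L$. The group $V=U_{j-1}/U_j$ is central in $U/U_j$, so $\Pi$ acts on it through $\bar\rho_i$. By~(\ref{eq:triples}), this module is $V_w$ if $i=1$, and $V_{4w}$ if $i=2$. If $\rho:\Pi\to G/U_j$ is a lift, then the lifts agreeing with it modulo $V$ are the pointwise products $\xi\rho$, where $\xi:\Pi\to V$ is a cocycle. Multiplication by $\xi$ commutes with conjugation by $U$, and multiplication by a coboundary is conjugation by an element of $V$. Hence the group $H^1(\Pi,V)$, of order $p$, acts transitively on each fibre of $T_i^{(j)}\to T_i^{(j-1)}$. These two sets have $p^j$ and $p^{j-1}$ elements, so the action on each fibre is regular. Moreover
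\[(\xi\rho)\circ\sigma^{-1}=(\xi\circ\sigma^{-1})(\rho\circ\sigma^{-1}).\]

We can therefore apply Lemma~\ref{lem:tower}, with $K=\G$ and $n=30$, to the sets
\[T_1^{(0)},\ T_1^{(1)},\ \dots,\ T_1^{(15)}=T_1,\ \ T_1\times T_2^{(1)},\ \dots,\ T_1\times T_2^{(15)}=T_1\times T_2.\]
The characters which occur are the $\psi_w$ for $w\in\Sigma\cup4\Sigma$, and Corollary~\ref{cor:onto} gives the required surjectivity. We obtain an orbit $O$ of $\G$ on $T_1\times T_2$ with
\begin{equation}\label{eq:O}
|O|=p^d(p-1)^{30-d}\ge\Bigl(1-\frac{30}{p}\Bigr)p^{30}>0.94\,p^{30}.
\end{equation}
The complement of $T_1^*\times T_2^*$ is invariant under $\G$, and by Lemma~\ref{lem:lifts} it has at most $10p^{29}$ elements. Hence $O\subseteq T_1^*\times T_2^*$, and comparing cardinalities gives $d\le20$. The group $\Theta$ commutes with $\G$, and $O$ is the only orbit of $\G$ containing more than half of $T_1\times T_2$, so $O$ is invariant under $\Theta$. By~(\ref{eq:gal}) and Proposition~\ref{prop:surfaces}(3), its image $\Omega_1$ in $\Su_1$ is an orbit of $\G$ of length $|O|/71^2$, containing more than half of $\Su_1$.

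By Proposition~\ref{prop:surfaces}(2) there are $70/5=14$ distinct sets $\Su_k$. They are disjoint, and by~(\ref{eq:level}) they are permuted transitively by $\Gal\Qbar/\Q$. Since $\G$ is normal in this group, an element preserving $\Su_1$ sends $\Omega_1$ to an orbit of $\G$ of the same length in $\Su_1$, which can only be $\Omega_1$. The orbit $\Omega$ of $\Gal\Qbar/\Q$ containing $\Omega_1$ therefore has length $14|O|/71^2$. The remaining assertions follow from Proposition~\ref{prop:surfaces}(1) and (4). \hfill$\square$

\medskip

Note that $r$ is a square in $\F_{71}$, while $-1$ is not. Thus $\Omega$ splits into two orbits of $\Gal\Qbar/\Q(\sqrt{-71})$, and within each of these all the fundamental groups are mutually non-isomorphic.

\begin{example}
For $p=569$ we have $p-1=8\cdot71$. We obtain a Beauville surface with $\chi=1156\cdot569^{15}$ whose conjugates have at least $448\cdot568^{28}$ mutually non-isomorphic fundamental groups.
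\end{example}

\noindent{\sl Proof of Theorem~\ref{thm:sharp}.} The middle inequality holds because conjugate surfaces have isomorphic algebraic fundamental groups, and the last follows from Proposition~\ref{prop:upper}. Every prime with $p\equiv1$ mod~$(71)$ and $p\equiv2$ mod~$(D)$ is admissible. By the prime number theorem for this arithmetic progression, the largest admissible $p$ with $34^2p^{15}\le x$ satisfies $34^2p^{15}\sim x$ as $x\to\infty$. Theorem~\ref{thm:orbit} now gives
\[\liminf_{x\to\infty}\frac{N(x)}{x^2}\ge\frac{7}{71^2\cdot34^4}>10^{-9},\]
as required. \hfill$\square$

\medskip

There is a similar result for curves.

\begin{corollary}\label{cor:curves}
For each admissible prime $p$ there is a quasiplatonic curve of genus $g=1+34p^{15}$ with more than $g/400$ mutually non-isomorphic Galois conjugates.
\end{corollary}

\noindent{\sl Proof.} Composing an element of $T_{1,k}^*$ with the projection $G\to H$, we obtain a curve $C$ of this genus with $H\le\Aut C$. By Hurwitz's bound $|\Aut C|\le84(g-1)$, the index of $H$ is at most $40$. Each prime dividing $|H|$ is at least $71$, so $H$ acts trivially on its cosets. It is therefore a normal Hall subgroup, and so the only subgroup of its order in $\Aut C$.

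An isomorphism between two such curves thus induces an automorphism of $H$ and a permutation of $\{0,1,\infty\}$. Automorphisms of $H$ extend to $G$, so Lemma~\ref{lem:aut} applies. As in the proof of Proposition~\ref{prop:surfaces}, comparison of first coordinates shows that $\infty$ is fixed and that $k'/k\in\langle r\rangle$. If $k=k'$ the automorphism is inner, and if in addition the permutation is trivial then the two triples are conjugate in $H$. Hence each curve arises from at most $2\cdot71$ elements of $T_{1,k}^*$.

By~(\ref{eq:O}), the projection of $O$ to $T_1^*$ is an orbit of $\G$ of length greater than $0.94\,p^{15}$. Allowing for the $14$ cosets of $\langle r\rangle$, we see that a curve arising from this orbit has more than $14\cdot0.94\,p^{15}/142>g/400$ conjugates. \hfill$\square$

\medskip

Three questions are left open. First, we have not determined the integer $d$ in Theorem~\ref{thm:orbit}, which affects $|\Omega|$ only by a factor $1+O(1/p)$. Secondly, the constants in Theorem~\ref{thm:sharp} are far apart, and we do not know whether $N(x)/x^2$ has a limit. Finally, the orbits in~\cite{GJT} have totally real fields of moduli, so unlike ours they contain no pairs of distinct complex conjugate surfaces. It would be interesting to know whether the exponent $2/3$ can be exceeded under this extra condition.

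\end{document}
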